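\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the logarithmic improvement\\ for Erd\H{o}s--Gy\'arf\'as numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which every $K_p$ receives at least $q$ colors, and let $k=\binom p2-q+1$. Bennett, Dudek and English proved that $f(n,p,q)=O((n^{p-2}/\log n)^{1/k})$ for $q\le (p^2-26p+55)/4$. Bennett, Delcourt, Li and Postle extended this to every case in which $k$ does not divide $p-2$. These proofs rest on the differential equation method and on the nibble, respectively. We give a short, self-contained proof of both results. After shrinking the color lists at random, we color all the edges in a single pass. The analysis uses only Markov's inequality and the union bound.
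\end{abstract}

\section{Introduction}

Fix integers $p\ge3$ and $1\le q\le\binom p2$, and put $k=\binom p2-q+1$. Let $f(n,p,q)$ be the least number of colors in an edge-coloring of $K_n$ in which every $K_p$ receives at least $q$ colors. Erd\H{o}s and Gy\'arf\'as \cite{EG} used the local lemma to show that $f(n,p,q)=O(n^{(p-2)/k})$. Much better bounds hold in special cases, such as $q\le p-1$ \cite{CFLS}. The best known general bound is the following.

\begin{theorem}[\cite{BDE,BDLP}]\label{thm:main}
If $k$ does not divide $p-2$, then
\[
f(n,p,q)=O\!\left(\Big(\frac{n^{p-2}}{\log n}\Big)^{1/k}\right).
\]
In particular, this bound holds whenever $q\le (p^2-26p+55)/4$.
\end{theorem}

The second statement follows from the first, since in that range $k\ge(p^2+24p-51)/4>p-2$.

Bennett, Dudek and English \cite{BDE} proved the second statement in a 67-page paper. They analyze a random greedy coloring by the differential equation method and finish the coloring with the local lemma. Bennett, Delcourt, Li and Postle \cite{BDLP} proved the first statement by a short reduction to the forbidden submatching theorem of Delcourt and Postle \cite[Theorem~1.16]{DP}. The difficulty then lies in that theorem. Its proof uses an iterated nibble, a new version of Talagrand's inequality, a finishing lemma, and a sparsification step that needs many further applications of the new inequality.

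\paragraph{What is new.}
The bound is not new. Our contribution is an elementary proof that quotes no other result. It has no nibble, differential equations, local lemma or finishing phase. The main step is Lemma~\ref{lem:pass}, which makes all the choices in one pass, in an arbitrary fixed order. The pass can fail in two ways, and each is controlled by one explicit product. At most one factor of each product changes at any step, so the products are supermartingales with no error terms. Lemma~\ref{lem:sparse} removes the girth assumption of Lemma~\ref{lem:pass} by a first-moment count. Together the two lemmas replace the use of \cite{DP}. They do not reprove the general matching theorem of that paper.

\paragraph{Sources of the ideas.}
Maintaining weights that are martingales goes back to Johansson (see \cite[Chapter~13]{MR}). One-pass weight processes were developed for fractional coloring by Martinsson and Steiner \cite{MS}, Dhawan \cite{Dh}, and Allen, Dhawan and Noel \cite{ADN}, and were used to color small degenerate graphs in \cite{BFSSZ}. Our update rule is the one with which Dhawan, Li, Methuku, Vo and Yuan \cite{DLMVY} sample independent sets in uncrowded hypergraphs. They analyze it by a second moment. Here we make exactly one choice from each list and prove exponential tail bounds, so that nothing is left uncolored.

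Random sampling to remove short cycles follows Duke, Lefmann and R\"odl \cite{DLR}, and is also used in \cite{DP}. We carry it out with the disjointness bound of Erd\H{o}s and Tetali \cite{ET}, in the manner of Krivelevich \cite{Kr}. The forbidden configurations in Section~\ref{sec:ramsey} and their count are essentially those of \cite{BDLP}, and are implicit in \cite{BDE}.

\paragraph{Terminology.}
A \emph{system} consists of disjoint finite sets $V_1,\dots,V_N$, called \emph{parts}, and a family of \emph{conflicts}. The elements of the parts are \emph{points}. Each conflict is a set of at least two points, with at most one in each part. A \emph{solution} is a set that has exactly one point in each part and contains no conflict. In the application, a part will be the set of ways to color one edge of $K_n$.

The \emph{incidence graph} is the bipartite graph that joins each conflict to the parts it meets. A system is \emph{uncrowded} if its incidence graph has no cycle of length at most $8$. In that case any two vertices of this graph are joined by at most one path of length at most $4$.

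The letter $A$ always denotes a conflict, and logarithms are natural.

\section{Solving an uncrowded system in one pass}

\begin{lemma}\label{lem:pass}
Let $\ell$ be sufficiently large. Consider an uncrowded system with $N\le\exp(\ell^{1/3})$ parts, each of size $\ell$. If
\begin{equation}\label{eq:deg}
\sum_{A\ni z}(2/\ell)^{|A|-1}\le\tfrac15\log\ell\qquad\text{for every point }z,
\end{equation}
then the system has a solution.
\end{lemma}

\begin{proof}
Put $b=2/\sqrt\ell\le1/2$. By convexity,
\begin{equation}\label{eq:convex}
2^{-u}\le1-u/2\quad\text{and}\quad 2^u\le1+u\qquad\text{for }0\le u\le1.
\end{equation}
Order the points of each conflict by the indices of their parts, so that each conflict has a \emph{last} and a \emph{penultimate} point.

\medskip\noindent\textbf{The process.}
Give each point $x$ the initial weight $w(x)=2/\ell$, and write $w(V)=\sum_{x\in V}w(x)$. For $t=1,\dots,N$, step $t$ is as follows.
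\begin{enumerate}
\item Halt if some point of $V_t\cup\dots\cup V_N$ has weight greater than $b$ (a \emph{heavy point}). Otherwise, halt if $w(V_t)<1$ (a \emph{light part}).
\item Choose one point of $V_t$, taking $y$ with probability $\pi(y)=w(y)/w(V_t)$. Note that $\pi(y)\le w(y)\le b$. Then reset the weight of the chosen point to $1$, and the other weights in $V_t$ to $0$.
\item Call a conflict \emph{critical} if its penultimate point $y$ lies in $V_t$ and all its points before $y$ have been chosen. For each critical conflict, multiply the weight of its last point by $0$ if $y$ was chosen, and by $1/(1-\pi(y))$ otherwise.
\end{enumerate}
If all points of a conflict except the last are chosen, then the last gets weight $0$ and is never chosen. So if the process never halts, the chosen points form a solution. We bound the probability of halting.

Let $w_t$ denote the weights after step $t$, with the convention that nothing changes after a halt. No two conflicts meet the same two parts, so each step applies at most one multiplier in each part. A multiplier is at most $1/(1-b)\le 2$, and has mean $1$ given the earlier steps. When the weight of $x$ is reset, its new value has conditional mean $\pi(x)\le w(x)$. Hence $w_t(x)$ is a supermartingale for every point $x$.

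\medskip\noindent\textbf{Light parts.}
Fix $s$, and for $0\le t<s$ let
\[
X_t=\prod_{x\in V_s}\Big(1-\frac{w_t(x)}{2b}\Big).
\]
By the halting rule these weights are at most $2b$, so $X_t\ge0$. At each step at most one of them is multiplied, by a factor of conditional mean $1$. Thus $\E X_{s-1}=X_0\le \eu^{-1/b}$.

Suppose the process halts at step $s$ because $V_s$ is light. Then the weights in $V_s$ are at most $b$ and have sum less than $1$, so \eqref{eq:convex} gives $X_{s-1}\ge2^{-1/b}$. By Markov's inequality, this has probability at most $(2/\eu)^{1/b}$.

\medskip\noindent\textbf{Heavy points.}
Fix a point $z$, and let $\mathcal A$ be the set of conflicts with last point $z$. For $A\in\mathcal A$, let $V_{s(A)}$ be the part containing its penultimate point. Define
\[
M_t(A)=\prod_{x\in A\setminus\{z\}}w_{\min(t,\,s(A)-1)}(x),
\qquad
Y_t=\prod_{A\in\mathcal A}\Big(1+\frac{M_t(A)}{b}\Big).
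\]
So $M_t(A)$ is frozen just before step $s(A)$.

We claim that $Y_t$ is a supermartingale. Fix $t$, and consider the pairs $(A,x)$ with $A\in\mathcal A$ and $x\in A\setminus\{z\}$. Step $t$ can change $w(x)$ only if $x\in V_t$, or if $x$ is the last point of a conflict $B$ whose penultimate point lies in $V_t$. Write $V(x)$ for the part containing $x$. In these two cases the incidence graph contains the path
\[
V(z),\,A,\,V_t\qquad\text{or}\qquad V(z),\,A,\,V(x),\,B,\,V_t,
\]
respectively. Here $A\ne B$ because their last points differ. Different pairs $(A,x)$ give different paths of length at most $4$ from $V(z)$ to $V_t$. Since the system is uncrowded, there is at most one such pair. Thus, given the earlier steps, at most one weight in the formula for $Y$ can change at step $t$, and $Y$ is a nondecreasing affine function of that weight. This proves the claim. By \eqref{eq:deg},
\[
\E Y_N\le Y_0\le\exp\Big(\frac1b\sum_{A\in\mathcal A}(2/\ell)^{|A|-1}\Big)\le\ell^{1/(5b)}.
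\]

Suppose the process halts with $z$ heavy. Every multiplier applied to $w(z)$ came from a critical conflict $A\in\mathcal A$, and each conflict contributed at most once. Let $y$ be the penultimate point of such an $A$. The points before $y$ had weight $1$ at step $s(A)$, so $\pi(y)\le w_{s(A)-1}(y)=M_N(A)\le b$. By \eqref{eq:convex}, the multiplier was at most
\[
\frac1{1-\pi(y)}\le 2^{2\pi(y)}\le 2^{2M_N(A)}\le\Big(1+\frac{M_N(A)}b\Big)^{2b}.
\]
Hence $b<w_N(z)\le(2/\ell)\,Y_N^{2b}$, which gives $Y_N>\ell^{1/(4b)}$. By Markov's inequality, this has probability at most $\ell^{-1/(20b)}$.

\medskip
Summing over all parts and points, the process halts with probability at most
\[
N(2/\eu)^{\sqrt\ell/2}+N\ell\cdot\ell^{-\sqrt\ell/40}<1.\qedhere
\]
\end{proof}

\section{From small codegrees to an uncrowded system}

In a system whose parts have size $D$, define, for each nonempty set $S$ of points,
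\[
d(S)=\sum_{A\supsetneq S}D^{-|A\setminus S|}.
\]

\begin{lemma}\label{lem:sparse}
Let $r\ge2$ be an integer, $0<\beta<1$ and $K>0$. There is $\eps>0$ such that the following holds for all sufficiently large $D$. Consider a system with $N\le D^K$ parts of size $D$, in which every conflict has size at most $r$ and no conflict contains another. Suppose that
\begin{enumerate}
\item[\textup{(a)}] $d(\{x\})\le\eps\log D$ for every point $x$;
\item[\textup{(b)}] $d(S)\le D^{-\beta}$ whenever $|S|\ge2$;
\item[\textup{(c)}] every point lies in at most $D^{1-\beta}$ conflicts of size $2$.
\end{enumerate}
Then the system has a solution.
\end{lemma}

\begin{proof}
Put
\[
\delta=\frac{\beta}{5r},\qquad \eps=\frac{\delta}{10\cdot4^r},\qquad \ell=\lceil D^\delta\rceil,\qquad \sigma=\frac{2\ell}D.
\]
We will shrink each part to $\ell$ points so that Lemma~\ref{lem:pass} applies.

Form a set $R$ by taking a uniformly random $2\ell$-subset of each part, independently. Then $\Pr(S\subseteq R)\le\sigma^{|S|}$ for every set $S$ of points. For a family $\mathcal F$ of nonempty sets of points, let $\mu(\mathcal F)=\sum_{F\in\mathcal F}\sigma^{|F|}$. The expected number of collections of $j$ pairwise disjoint members of $\mathcal F$ inside $R$ is at most $\mu(\mathcal F)^j/j!\le(\eu\,\mu(\mathcal F)/j)^j$. Taking $j=\lceil m\rceil$, we obtain, for every positive real $m\ge6\mu(\mathcal F)$,
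\begin{equation}\label{eq:disjoint}
\Pr(R\text{ contains at least $m$ pairwise disjoint members of }\mathcal F)\le2^{-m}.
\end{equation}

An \emph{obstacle} is a set of points of one of the following two kinds:
\begin{itemize}
\item a conflict of size $2$;
\item the union of the conflicts $A_1,\dots,A_g$ on a cycle of length $2g\le8$ in the incidence graph, where each $A_i$ has size at least $3$ and is not contained in the union of the others.
\end{itemize}

\begin{claim}\label{cl:girth}
If a set $T$ of points contains no obstacle, then the conflicts contained in $T$ form an uncrowded system.
\end{claim}

These conflicts all have size at least $3$. Suppose their incidence graph has a cycle of length at most $8$, and let $A_1,\dots,A_g$ be the conflicts on a shortest one. Their union is not an obstacle, so some $A_i$ is contained in the union of the others. No conflict contains another, so $g\ge3$. As $|A_i|\ge3$, it shares with some other $A_j$ a point in a part $Q$ that is not one of its two neighbors on the cycle. The path $A_i,Q,A_j$ and a shortest arc of the cycle from $A_i$ to $A_j$ together contain a cycle of length at most $g+2<2g$. This contradiction proves Claim~\ref{cl:girth}.

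\begin{claim}\label{cl:few}
For every part $V$, the family $\mathcal F_V$ of obstacles meeting $V$ satisfies $\mu(\mathcal F_V)\le1$.
\end{claim}

By (c), obstacles of the first kind contribute at most $D^{2-\beta}\sigma^2=4\ell^2D^{-\beta}=o(1)$.

For the second kind, number the conflicts around the cycle so that $A_1$ meets $V$. Put $U_i=A_1\cup\dots\cup A_{i-1}$, so that the obstacle contributes $\prod_{i=1}^g\sigma^{|A_i\setminus U_i|}$. We fix $g$ and $A_1,\dots,A_{i-1}$, and sum the $i$th factor over the possible $A_i$.

Let $W$ be the union of $V$ and the parts meeting $U_i$, so $|W|=O(D)$. Let $\tau=1$ if $i<g$, and $\tau=2$ if $i=g$. Then $|A_i\cap W|\ge\tau$, since $A_1$ meets $V$, each later conflict shares a part with its predecessor, and $A_g$ closes the cycle. Add to $A_i\cap U_i$ as few points of $A_i\cap W$ as possible to obtain a set $S$ with $|S|\ge\tau$. Then
\[
\sigma^{|A_i\setminus U_i|}=\sigma^{|S\setminus U_i|}\cdot\sigma^{|A_i\setminus S|}.
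\]
The set $S$ consists of a subset of $U_i$ and at most $\tau$ further points of $W$. So the sum of $\sigma^{|S\setminus U_i|}$ over all possible $S$ is at most $2^{|U_i|}(1+\sigma|W|)^\tau=O(\ell^\tau)$. Now fix $S$, and sum $\sigma^{|A_i\setminus S|}$ over the possible $A_i$.
\begin{itemize}
\item If $i<g$, the sum is at most $1+(2\ell)^{r-1}d(S)=O(\ell^{r-1}\log D)$ by (a) and (b). The term $1$ allows for $A_i=S$.
\item If $i=g$, then either $|S|=2$ or $S\subseteq U_g$. In both cases $A_g\ne S$, by the definition of an obstacle. So the sum is at most $(2\ell)^{r-2}d(S)=O(\ell^{r-2}D^{-\beta})$ by (b).
\end{itemize}
Since $g\le4$, obstacles of the second kind contribute
\[
O\big((\ell^r\log D)^3\cdot\ell^rD^{-\beta}\big)=O(D^{-\beta/5}\log^3D)=o(1).
\]
The implied constants depend only on $r$. This proves Claim~\ref{cl:few}.

\medskip
We can now fix $R$ with the following two properties.
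\begin{enumerate}
\item[(i)] For each part $V$, every collection of pairwise disjoint obstacles that lie in $R$ and meet $V$ has fewer than $\ell/4$ members.
\item[(ii)] For each point $x$ and each $2\le j\le r$, every collection of pairwise disjoint subsets of $R$ from the family $\{A\setminus\{x\}:A\ni x,\ |A|=j\}$ has fewer than $6(2\ell)^{j-1}\eps\log D$ members.
\end{enumerate}
Indeed, the family in (ii) has $\mu\le(2\ell)^{j-1}\eps\log D$ by (a). So by Claim~\ref{cl:few} and \eqref{eq:disjoint}, each of these at most $rND$ requirements fails with probability at most $2^{-\ell/4}$, and $rND\,2^{-\ell/4}=o(1)$.

Take a maximal collection of pairwise disjoint obstacles in $R$, and delete all their points from $R$. By maximality, no obstacle remains. An obstacle has at most four points in any part, so by (i) at least $\ell$ points remain in each part. Keep exactly $\ell$ of them in each part, together with all conflicts consisting of kept points.

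By Claim~\ref{cl:girth}, the resulting system is uncrowded. In particular, two of its conflicts through a point $x$ share no other point. So by (ii), its conflicts satisfy
\[
\sum_{A\ni x}(2/\ell)^{|A|-1}\le6\eps\log D\sum_{j=2}^r4^{j-1}\le2\cdot4^r\eps\log D=\frac\delta5\log D\le\frac15\log\ell.
\]
Also $N\le D^K\le\exp(\ell^{1/3})$. Lemma~\ref{lem:pass} gives a solution, which is also a solution of the original system.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:ramsey}

Put $\rho=k/(p-2)$, and take $\eps$ from Lemma~\ref{lem:sparse} with $r=\binom p2$, $\beta=1/p$ and $K=3\rho$. Let $\eta>0$ be a small constant, chosen below, and let $n$ be large. We will use
\[
D=\left\lceil\Big(\frac{n^{p-2}}{\eta\log n}\Big)^{1/k}\right\rceil
\]
colors. Then $\log n=(\rho+o(1))\log D$, so $\binom n2\le D^K$. Since $\eta\log n\ge1$, we also have
\begin{equation}\label{eq:nD}
n^a\le(\eta\log n)^{a/(p-2)}D^{\rho a}\le(\eta\log n)\,D^{\rho a}\qquad\text{for }0\le a\le p-2.
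\end{equation}

\paragraph{The system.}
For each edge $e$ of $K_n$, take the part $\{e\}\times\{1,\dots,D\}$. A set $S$ with at most one point in each part is a partial edge-coloring. Let $v(S)$ be the number of vertices covered by its edges, let $c(S)$ be the number of colors it uses, and put
\[
\phi(S)=|S|-c(S)-\rho\,(v(S)-2).
\]
Note that $\phi(S)$ is an integer multiple of $1/(p-2)$, and that $\phi(S)=0$ when $|S|=1$. Call $S$ \emph{dense} if $|S|\ge2$, $v(S)\le p$ and $\phi(S)\ge0$. The conflicts are the inclusion-minimal dense sets. They have size at most $r$, and none contains another.

A copy of $K_p$ colored with at most $q-1$ colors has $\phi\ge k-\rho(p-2)=0$, so it contains a conflict. Hence any solution is a coloring in which every $K_p$ receives at least $q$ colors. It remains to check (a), (b) and (c).

\paragraph{Counting conflicts.}
Fix a nonempty partial coloring $S$. Divide the conflicts $A\supsetneq S$ into classes according to the triple $(|A|,v(A),c(A))$. The number of classes is bounded in terms of $p$. A conflict in a given class is specified by its new vertices, its new colors, and one of at most $C=C(p)$ ways to arrange its edges and colors. By \eqref{eq:nD}, the class therefore contributes to $d(S)$ at most
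\begin{equation}\label{eq:count}
C\,n^{v(A)-v(S)}\,D^{c(A)-c(S)}\,D^{|S|-|A|}\le C\,(\eta\log n)\,D^{\phi(S)-\phi(A)}.
\end{equation}
Recall that $\phi(A)\ge0$ for every conflict $A$.

\smallskip
(a) If $|S|=1$, then $\phi(S)=0$, so each class contributes at most $C\eta\log n$. Hence $d(S)\le\eps\log D$, provided $\eta$ is small enough in terms of $p$ and $q$.

\smallskip
(b) Suppose $|S|\ge2$ and $d(S)>0$. Then $S$ is a proper subset of a conflict, so $v(S)\le p$ and $S$ is not dense. Thus $\phi(S)\le-1/(p-2)$, and \eqref{eq:count} gives $d(S)=O(D^{-1/(p-2)}\log n)\le D^{-\beta}$.

\smallskip
(c) Let $|A|=2$. Since $v(A)>2$ and $\phi(A)\ge0$, we have $c(A)=1$. So $\phi(A)=1-k(v(A)-2)/(p-2)$, which is nonzero because $k$ does not divide $p-2$. Thus $\phi(A)\ge1/(p-2)$. By \eqref{eq:count}, the conflicts of size $2$ through a point $x$ contribute $O(D^{-1/(p-2)}\log n)\le D^{-\beta}$ to $d(\{x\})$. Each contributes exactly $1/D$, so there are at most $D^{1-\beta}$ of them.

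\smallskip
By Lemma~\ref{lem:sparse} the system has a solution, so $f(n,p,q)\le D$. \qed

\begin{remark}
The same proof gives the list and hypergraph version of Theorem~\ref{thm:main} from \cite{BDLP}. Let $F$ be an $h$-uniform hypergraph on $p>h\ge2$ vertices, let $1\le q\le|E(F)|$, and suppose that $k=|E(F)|-q+1$ does not divide $p-h$. Give each edge of the complete $h$-uniform hypergraph on $n$ vertices any list of $D$ colors, and use these lists to form the parts. In this section, replace $p-2$ by $p-h$ and $v(\cdot)-2$ by $v(\cdot)-h$, and take $r=\binom ph$ and $K=(h+1)\rho$. Once the vertices of a conflict are fixed, each new color has at most $rD$ possible values, so \eqref{eq:count} still holds. Thus lists of size $O((n^{p-h}/\log n)^{1/k})$ suffice for a coloring in which every copy of $F$ receives at least $q$ colors.
\end{remark}

\end{document}
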